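\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Growth of Primitive Elements via a Single Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Puder and Wu proved that for $k\geq3$ the number of primitive words of
length $N$ in the free group $F_k$ is of order $N(2k-3)^N$, and that all
but an exponentially small proportion of the primitive cyclic words use
some generator exactly once. We give a short elementary proof. One
well-chosen Stallings fold places every exceptional word, with one letter
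removed, in a graph of rank less than $k$, where it is easily counted.

The same fold determines the exact growth rate of the exceptional words,
which Puder and Wu left open.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20E05 (Primary), 05A16 (Secondary)

\tableofcontents

\section{Introduction}

Fix a basis $X=\{x_1,\ldots,x_k\}$ of the free group $F_k$. We call the
elements of $X$ \emph{generators} and those of $X^{\pm1}$ \emph{letters},
and identify elements of $F_k$ with reduced words. The members of bases
of $F_k$ are the \emph{primitive} words, and $P_{k,N}$ is the set of
those of length $N$. A problem of Wicks \cite[Problem F17]{BaMS02} asks
for the exponential growth rate of $|P_{k,N}|$. In rank two the answer
is $\sqrt3$ \cite{Riv04}. In higher rank, upper bounds were found in
\cite{BV02,BoMS02,Shp05}, and the problem was settled by Puder and Wu.

\begin{thm}[{\cite[Thm 1.1 and Remark 1.2]{PW14}}]\label{thm:words}
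Let $k\geq3$. As $N\to\infty$,
\[
|P_{k,N}|=(1+o(1))\,\frac{2k(2k-2)(2k-4)}{2k-5}\,N\,(2k-3)^{N-2}.
\]
In particular, $\sqrt[N]{|P_{k,N}|}\to2k-3$, and the ratio
$|P_{k,N}|/\bigl(N(2k-3)^N\bigr)$ lies between two positive constants
for all $N\geq1$.
\end{thm}

The substance of this theorem lies in a statement about conjugacy
classes. We view the class $[w]$ as a \emph{cyclic word}, that is, as a
cyclically reduced word up to rotation. Let $C_{k,N}$ be the set of
primitive cyclic words of length $N$, and let $L_{k,N}$ be the set of
cyclic words of length $N$ in which some generator occurs exactly once,
occurrences of its inverse included. Such a word can replace that
generator in the basis, so $L_{k,N}\subseteq C_{k,N}$.

\begin{thm}[{\cite[Thm 1.3]{PW14}}]\label{thm:cyclic}
Let $k\geq3$. Then
\[
\limsup_{N\to\infty}\sqrt[N]{|C_{k,N}\setminus L_{k,N}|}<2k-3
\qquad\text{and}\qquad
|C_{k,N}|=(1+o(1))\,2k(2k-2)(2k-3)^{N-2}.
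\]
\end{thm}

\begin{rem}
As recorded in \cite{PW14}, the growth rate of $C_{k,N}$ is $2k-3$ for
$k=2$ as well. This case is classical: two primitives of $F_2$ with the
same image in $\mathbb Z^2$ are conjugate \cite{Nie17}, whence
$1\leq|C_{2,N}|\leq(2N+1)^2$. We make no use of it.
\end{rem}

The argument also covers the set $S_{k,N}$ of words of length $N$ that
lie in a proper free factor.

\begin{cor}[{\cite[Cor.~1.4]{PW14}}]\label{cor:factors}
Let $k\geq3$. Both $\sqrt[N]{|S_{k,N}|}$ and
$\sqrt[N]{|S_{k,N}\setminus P_{k,N}|}$ tend to $2k-3$.
\end{cor}

With a little more work we can replace the inequality in Theorem
\ref{thm:cyclic} by an exact value. This answers the first part of
\cite[Question 5.3]{PW14}, where the lower bound was observed.

\begin{thm}\label{thm:exact}
Let $k\geq3$. Then $\sqrt[N]{|C_{k,N}\setminus L_{k,N}|}$ tends to the
largest real root $\lambda_k$ of
\[
\lambda^3-(2k-5)\lambda^2-\lambda-(2k-3).
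\]
\end{thm}

The only earlier proof of Theorems \ref{thm:words} and \ref{thm:cyclic}
known to us is the original one. It sorts primitives by the cut vertices
of their Whitehead graphs, and disposes of most types in five cases, with
separate numerical computations in small rank. The remaining types
require repeated Whitehead reduction, induction on $k$, and the theorem
of Puder and Parzanchevski on fixed points of word maps \cite{PP15}.

Our proof of these two theorems uses none of this. Given a primitive
word $w$, we fold a basis containing $w$ onto the standard basis, and
stop at the last moment at which $w$ crosses some edge exactly once.
The rest of $w$ then runs through a graph of rank at most $k-1$ with at
least two vertices, and crosses all its edges but one at least twice.
Paths in such a graph grow at a rate smaller than $2k-3$, and the double
crossings pay for the choice of labels.

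Both steps have precedents. Heusener and Weidmann \cite{HW19} and Wilton
\cite[Lemma 2.10]{Wil18} derive Whitehead's cut vertex lemma by
inspecting the end of a folding sequence. Counting words through graphs
in which they cross every edge twice is due to Puder
\cite[Prop.~4.3 and Thm 8.2]{Pud15}, who counted \emph{non-primitive}
words in this way. Our Proposition \ref{prop:count} is a variant of his
count, and we prove it from scratch. The new point is the choice of the
fold in Proposition \ref{prop:fold}, which makes this kind of count
available for primitive words.

Section \ref{sec:folds} recalls Stallings folds, proves Proposition
\ref{prop:fold} and states the count. Section \ref{sec:proofs} deduces
Theorems \ref{thm:words} and \ref{thm:cyclic} and Corollary
\ref{cor:factors}, and Section \ref{sec:count} proves the count. Section
\ref{sec:exact}, on which nothing else depends, proves Theorem
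\ref{thm:exact}. Section \ref{sec:open} lists two questions. From now on
$k\geq3$ is fixed, implied constants may depend on $k$, and
\[
q=2k-3.
\]

\section{Stallings Folds}\label{sec:folds}

All graphs and subgraphs are finite and connected, with loops and
multiple edges allowed. Each edge has two orientations, $e$ and $\bar e$.
The \emph{degree} of a vertex is the number of oriented edges starting
there, and a graph is \emph{leafless} if all degrees are at least $2$.
A graph $\Delta$ with $V$ vertices and $E$ edges has \emph{rank}
$\rk\Delta=E-V+1$, so that
\begin{equation}\label{eq:degrees}
\sum_v(\deg v-2)=2\rk\Delta-2.
\end{equation}
Passing to a subgraph does not increase the rank.

A path is \emph{reduced} if it has no subpath $e\bar e$. We call $f$ a
\emph{successor} of $e$ if $ef$ is a reduced path. When we count how
often a path \emph{crosses} an edge, both directions are included. A
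\emph{labeling} assigns a letter to each oriented edge, with inverse
letters on $e$ and $\bar e$. A path whose label is a reduced word is
necessarily reduced.

Suppose that two distinct oriented edges have the same origin and the
same label. To \emph{fold} them is to identify them, together with their
terminal vertices. Given non-trivial reduced words $w_1,\ldots,w_r$, let
$G_0$ be the bouquet of $r$ cycles that spell these words from a common
base vertex, and fold for as long as possible:
\begin{equation}\label{eq:sequence}
G_0\to G_1\to\cdots\to G_m.
\end{equation}
We use the basic property of this construction \cite{Sta83} (see also
\cite{KM02}): reading labels identifies $\pi_1(G_m)$ with
$H=\langle w_1,\ldots,w_r\rangle$, and every reduced word in $H$ is the
label of a closed path at the base vertex of $G_m$.

\begin{lem}\label{lem:basis}
If $w_1,\ldots,w_k$ is a basis of $F_k$, then $G_m$ consists of one
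vertex and one loop for each generator, and each fold in
\eqref{eq:sequence} identifies two edges with distinct terminal vertices.
\end{lem}

\begin{proof}
Each generator labels a loop at the base vertex of $G_m$. No further
fold is possible, so there are no other edges. Thus $G_0$ and $G_m$ both
have rank $k$. A fold preserves the rank if the two terminal vertices
are distinct, and lowers it otherwise.
\end{proof}

We say that a reduced word $u$ \emph{sweeps} a graph $\Delta$ if, for
some labeling of $\Delta$, it is the label of a path that crosses every
edge at least twice, except possibly for one edge that it crosses once.
The path need not be closed. For example, the primitive word
$x_1\cdot(x_1x_2)^2x_3^2$ uses every generator of $F_3$ at least twice.
With its first letter removed, it sweeps a cycle of length two with a
loop attached. The next proposition shows that this is a general
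phenomenon.

\begin{prop}\label{prop:fold}
Every element of $C_{k,N}\setminus L_{k,N}$ has the form $[au]$, where
$a$ is a letter and $u$ is a reduced word of length $N-1$ that sweeps a
leafless graph of rank at most $k-1$ with at least two vertices.
\end{prop}

\begin{proof}
Let $w$ be a cyclically reduced representative. Complete it to a basis
and form the sequence \eqref{eq:sequence}. The cycle of $G_0$ that spells
$w$ maps to a closed path $\gamma_i$ in $G_i$, again with label $w$. The
path $\gamma_0$ crosses some edge exactly once. The path $\gamma_m$ does
not, because $[w]\notin L_{k,N}$. Let $i<m$ be the last index for which
$\gamma_i$ crosses some edge exactly once.

Let $e,e'$ be the oriented edges identified by the fold
$G_i\to G_{i+1}$, with common origin $o$ and common label $a$. The fold
adds up the numbers of crossings of $e$ and $e'$, and leaves those of all
other edges unchanged. By the choice of $i$, no edge other than $e$ and
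$e'$ is crossed exactly once by $\gamma_i$. We may assume that $e$ is
crossed exactly once. Then $e'$ is crossed as well, since the sum is not
$1$.

The desired conclusion is unaffected by inverting or rotating $w$, so we
may write $\gamma_i=e\beta$. Here $\beta$ is a reduced path from the
terminal vertex $t$ of $e$ to $o$. Let $u$ be its label and $\Delta$ the
subgraph that it traces. We have just seen that $u$ sweeps $\Delta$.
Since $\Delta$ contains both ends of $e$ but not $e$ itself,
\[
\rk\Delta=\rk(\Delta\cup e)-1\leq k-1.
\]
It also contains the terminal vertices of $e$ and $e'$, which are
distinct by Lemma \ref{lem:basis}.

It remains to check that $\Delta$ is leafless. As $\beta$ is reduced, it
cannot pass through a vertex of degree $1$, so only $o$ and $t$ are in
question. The last edge $f$ of $\beta$ is not labeled $a^{-1}$, because
$w=au$ is cyclically reduced. Hence $\bar f$ and $e'$ are distinct
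oriented edges of $\Delta$ starting at $o$, and $o$ has degree at least
$2$. If $t\neq o$ had degree $1$, its edge would be crossed exactly once
and would therefore be $e'$. Then $e'$ would end at $t$, contrary to
Lemma \ref{lem:basis}.
\end{proof}

The other ingredient says that, up to a polynomial factor, counting
sweeping words costs no more than counting paths in one unlabeled graph.
Its short proof is in Section \ref{sec:count}.

\begin{prop}\label{prop:count}
Fix $\mu\geq\sqrt{2k}$ and $K\geq1$. Let $\mathcal D$ be a family of
leafless graphs of rank at most $k-1$. Suppose that in each of them, for
every $n$, at most $K\mu^n$ reduced paths of length $n$ start at any
given vertex. Then the number of reduced words of length $N$ that sweep
some member of $\mathcal D$ is $O(N^{9k}\mu^N)$.
\end{prop}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{From cyclic words to words}

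We first deduce Theorem \ref{thm:words} from Theorem \ref{thm:cyclic},
following \cite[Prop.~3.1]{PW14}. A non-trivial reduced word can be
written uniquely as $gwg^{-1}$ without cancellation, with $w$ cyclically
reduced. Given $w$, the number of choices for $g$ of length $\ell$ is
$b_\ell$, where $b_0=1$ and $b_\ell=(2k-2)(2k-1)^{\ell-1}$ for
$\ell\geq1$. Since $2k-1<q^2$,
\begin{equation}\label{eq:conjugators}
\sum_{\ell\geq0}\frac{b_\ell}{q^{2\ell}}
=1+\frac{2k-2}{q^2-(2k-1)}=\frac{2k-4}{2k-5}.
\end{equation}
Primitives are not proper powers, so each element of $C_{k,n}$ has $n$
distinct rotations. Hence
\[
\frac{|P_{k,N}|}{Nq^N}
=\sum_{0\leq\ell<N/2}\frac{b_\ell}{q^{2\ell}}\cdot\frac{N-2\ell}{N}
\cdot\frac{|C_{k,N-2\ell}|}{q^{N-2\ell}}
\;\longrightarrow\;\frac{2k-4}{2k-5}\cdot\frac{2k(2k-2)}{q^2}
\]
by Theorem \ref{thm:cyclic} and dominated convergence. The ratio on the
left is positive for every $N\geq1$, since $x_1x_2^{N-1}$ is primitive.
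This gives Theorem \ref{thm:words}. The sum has the same limit with $L$
in place of $C$, so almost every word in $P_{k,N}$ is conjugate to a word
that uses some generator exactly once.

\subsection{Paths in graphs of smaller rank}

\begin{lem}\label{lem:gap}
In a leafless graph of rank at most $k-1$, every oriented edge $e$ has at
most $q$ successors. If the graph has at least two vertices, then $e$
extends to at most $q^2-1$ reduced paths $efg$.
\end{lem}

\begin{proof}
The terms of \eqref{eq:degrees} are non-negative, and their sum is at
most $2k-4=q-1$. So all degrees are at most $q+1$, which is the first
claim, and at most one vertex $v$ has degree $q+1$. Suppose that $e$ has
$q^2$ extensions $efg$. Then $e$ ends at $v$, and so does each of its $q$
successors. Thus at least $q$ of the $q+1$ oriented edges starting at $v$
are loops. Oriented loops come in pairs and $q$ is odd, so all $q+1$ are
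loops, and $v$ is the only vertex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyclic}}

Let $\mathcal D$ consist of the leafless graphs of rank at most $k-1$
with at least two vertices, and put $\mu=\sqrt{q^2-1}$. Note that
$\mu^2=(2k-2)(2k-4)\geq2k$. By Lemma \ref{lem:gap}, the hypothesis of
Proposition \ref{prop:count} holds with $K=q(q+1)$. Together with
Proposition \ref{prop:fold}, this gives
\begin{equation}\label{eq:main}
|C_{k,N}\setminus L_{k,N}|=O\bigl(N^{9k}(q^2-1)^{N/2}\bigr),
\end{equation}
which proves the first assertion.

For $N\geq2$ there are $2k(2k-2)q^{N-2}$ reduced words $au$ of length $N$
in which $a$ is a letter and $u$ avoids $a^{\pm1}$. They represent each
element of $L_{k,N}$ once for every generator that it uses exactly once.
A cyclic word with two such generators has the form $[aua'u']$, with $u$
and $u'$ reduced words in the other $k-2$ generators, and there are
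$O(N(2k-5)^N)$ of these. Therefore
\[
|L_{k,N}|=2k(2k-2)q^{N-2}+O\bigl(N(2k-5)^N\bigr).
\]
Adding \eqref{eq:main} proves the second assertion.\qed

\subsection{Words in proper free factors}

We now prove Corollary \ref{cor:factors}. The upper bound is essentially
the argument of \cite{Pud15}. Let $w\neq1$ be a cyclically reduced,
non-primitive word in a proper free factor $H$. Folding a basis of $H$
gives a graph of rank at most $k-1$ in which $w$ labels a closed path.
Suppose that this path crosses an edge exactly once. The rest of the path
joins the ends of that edge, so some spanning tree omits it. In the basis
of $H$ given by this tree, $w$ uses one element exactly once. Then $w$ is
primitive in $H$, and hence in $F_k$, a contradiction.

Thus $w$ sweeps the subgraph that it traces, which is leafless because
$w$ is cyclically reduced. By Lemma \ref{lem:gap} and Proposition
\ref{prop:count} with $\mu=q$, there are $O(N^{9k}q^N)$ such words of
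length $N$. Summing over conjugators with \eqref{eq:conjugators} gives
$|S_{k,N}\setminus P_{k,N}|=O(N^{9k}q^N)$, and by Theorem \ref{thm:words}
the same bound holds for $|S_{k,N}|$.

For the lower bound, take the cyclically reduced words of length
$N\geq2k$ in $x_1,\ldots,x_{k-1}$ that begin with
$x_1^2\cdots x_{k-1}^2$. There are at least $q^{N-2k+1}$ of them, and none
represents an element of $L_{k,N}$. By \eqref{eq:main}, only $o(q^N)$ are
primitive. The others lie in $S_{k,N}\setminus P_{k,N}$.\qed

\section{Sweeping Words are Rare}\label{sec:count}

This section proves Proposition \ref{prop:count}. Let a reduced word $u$
of length $N$ sweep $\Delta\in\mathcal D$ along the path $\beta$, and let
$E\leq N$ be the number of edges of $\Delta$.

Call a vertex \emph{special} if it has degree at least $3$ or is an
endpoint of $\beta$. By \eqref{eq:degrees} there are at most $2k-2$
special vertices. They cut $\Delta$ into \emph{arcs}, which may be closed.
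The number of arcs exceeds the number of special vertices by
$\rk\Delta-1$, so it is less than $3k$. Being reduced, $\beta$ is a
concatenation of complete passages through arcs.

\emph{Mark} the first two passages through each arc. At most one arc is
passed only once, and it consists of a single edge; mark that passage
too. The marked passages have total length at least $2E-1$, and $\beta$
begins with one of them. The word $u$ is determined by the following
data, chosen in order.

\begin{enumerate}
\item \emph{The unlabeled graph $\Delta$, divided into arcs.} There are
boundedly many ways to join fewer than $3k$ arcs, and each has length at
most $N$. This gives $O(N^{3k})$ choices.

\item \emph{For each arc, the starting times and directions of its marked
passages.} There are fewer than $6k$ marked passages, so this gives
$O(N^{6k})$ choices.

\item \emph{The unmarked part of $\beta$.} It consists of fewer than $6k$
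reduced paths, each following a marked passage. Their initial vertices
and their lengths are already known, and the lengths add up to at most
$N-2E+1$. This gives at most $K^{6k}\mu^{N-2E+1}$ choices.

\item \emph{The labeling of $\Delta$.} This gives
$(2k)^E\leq\mu^{2E}$ choices.
\end{enumerate}

The product of the last two bounds is $K^{6k}\mu^{N+1}$, whatever the
value of $E$. The total is therefore $O(N^{9k}\mu^N)$.\qed

\medskip
The proofs of Theorems \ref{thm:words} and \ref{thm:cyclic} and of
Corollary \ref{cor:factors} are now complete.

\section{The Growth of the Exceptional Primitives}\label{sec:exact}

To prove Theorem \ref{thm:exact} we sharpen Lemma \ref{lem:gap}. The
equation for $\lambda=\lambda_k$ can be rewritten as
\begin{equation}\label{eq:lambda}
\frac{2k-4}{\lambda+1}+\frac{2}{\lambda^2+1}=1.
\end{equation}
The left side is decreasing on the positive reals, and substitution shows
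that $\lambda>2k-5$ and $\lambda>2.1$.

\begin{lem}\label{lem:sharp}
There is a constant $K=K(k)$ such that, in every leafless graph of rank
at most $k-1$ with at least two vertices, at most $K\lambda^n$ reduced
paths of length $n$ start at any given vertex.
\end{lem}

\begin{proof}
This is clear if all degrees are at most $2k-4$. Otherwise, by
\eqref{eq:degrees}, either one vertex has degree $2k-2$, or one has degree
$2k-3$ and another has degree $3$; in both cases the remaining vertices
have degree $2$. The graph is then a subdivision of one of the following
graphs on two vertices $v,v'$:
\begin{itemize}
\item $\Delta_1$, with $k-2$ loops at $v$ and two edges joining $v$ to $v'$;
\item $\Delta_2$, with $k-2$ loops at $v$, one edge joining $v$ to $v'$,
and a loop at $v'$;
\item $\Delta_3$, with $k-3$ loops at $v$ and three edges joining $v$ to $v'$.
\end{itemize}
A reduced path of length $n$ in a subdivision of $\Delta_j$ runs along a
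reduced path of length at most $n$ in $\Delta_j$. Extend the latter to
length exactly $n$. This extension, together with the first edge of the
original path, determines the original path. So it suffices to treat the
three graphs $\Delta_j$.

Put $s=\deg v'-1$, and give the oriented edges the weights
\[
h(e)=\begin{cases}
1/(\lambda+1)&\text{if $e$ is a loop at $v$,}\\
s/(\lambda^2+s)&\text{if $e$ goes from $v$ to $v'$,}\\
\lambda/(\lambda^2+s)&\text{if $e$ starts at $v'$.}
\end{cases}
\]
By \eqref{eq:lambda}, the total weight of the edges starting at $v$ is
$1$ in $\Delta_1$ and less than $1$ in $\Delta_2$. In $\Delta_3$ it is no
larger than in $\Delta_2$, since $4/(\lambda^2+2)\leq2/(\lambda+1)$ for
$\lambda\geq2$.

We claim that the successors of any $e$ have total weight at most
$\lambda h(e)$. If $e$ ends at $v$, this total is at most
$1-h(\bar e)=\lambda h(e)$. If $e$ goes from $v$ to $v'$, it is
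$s\lambda/(\lambda^2+s)=\lambda h(e)$. If $e$ is a loop at $v'$, it is
$2h(e)$. By induction, at most $\lambda^{n-1}h(e)/\min h$ reduced paths
of length $n$ begin with $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $k\geq4$ we have $\lambda>2k-5\geq\sqrt{2k}$. Propositions
\ref{prop:fold} and \ref{prop:count} and Lemma \ref{lem:sharp} then give
$|C_{k,N}\setminus L_{k,N}|=O(N^{9k}\lambda^N)$.

For $k=3$ the same bound holds, but step 4 of Section \ref{sec:count}
needs a better count of the labelings. Here, and only here, we use
Whitehead's lemma (\cite{Whi36}, \cite[Thm 2.4]{Sta99}): if $[w]$ is
primitive, and we join the letters $b$ and $c^{-1}$ whenever $bc$ occurs
in $[w]$, then deleting a suitable letter $z$ leaves the other letters
disconnected. Consequently each letter other than $z$ is followed in
$[w]$ by at most four different letters, and $z$ by at most five. Fix $z$
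and the set of two-letter subwords of $[w]$, for which there are
boundedly many choices. Give $z$ weight $\frac54$ and the other letters
weight $1$. The letters that may follow $b$ have total weight at most
$\frac{17}4$ if $b\neq z$, and at most
$\frac{21}4<\frac{17}4\cdot\frac54$ if $b=z$. So there are
$O((17/4)^n)$ candidates for a subword of length $n$. Every arc is
labeled by a subword of $[w]$, and $17/4<2.1^2<\lambda^2$. Thus step 4
has $O(\lambda^{2E})$ choices, as required.

For the lower bound we use the words suggested in
\cite[Question 5.3]{PW14}. Label the loops of $\Delta_1$ by
$x_3,\ldots,x_k$, and its cycle of length two by $y=x_1x_2$. Distinct
reduced paths from $v$ then have distinct reduced labels. The successor
matrix of $\Delta_1$ is irreducible and has a positive diagonal entry,
and the proof of Lemma \ref{lem:sharp} shows that $h$ is a positive
eigenvector with eigenvalue $\lambda$. By the Perron--Frobenius theorem,
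the number of reduced paths of length $n$ that begin and end with the
loop $x_k$ is asymptotic to a positive multiple of $\lambda^n$. If $u$
labels such a path, then
\[
x_1\,y^2x_3^2\cdots x_k^2\,u
\]
is cyclically reduced and uses every generator at least twice. It is
primitive, because it uses $x_1$ once when written in the basis
$x_1,y,x_3,\ldots,x_k$. A cyclic word of length $N$ has at most $N$
rotations, so $|C_{k,N}\setminus L_{k,N}|\geq c\lambda^N/N$ for some
$c>0$ and all large $N$.
\end{proof}

\section{Open Questions}\label{sec:open}

Proposition \ref{prop:count} loses a polynomial factor. It is therefore
too coarse for the second part of \cite[Question 5.3]{PW14}, which
concerns the shape of a typical exceptional primitive.

\begin{ques}
What is the order of magnitude of
$|C_{k,N}\setminus L_{k,N}|/\lambda_k^N$, and which labeled graphs in
Proposition \ref{prop:fold} account for a positive proportion of this set?
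\end{ques}

The growth rate proposed in \cite[Question 5.4]{PW14} for the cyclic
words in other $\mathrm{Aut}(F_k)$-orbits was disproved by Olive
\cite{Oli26}, who gave larger lower bounds and a revised conjecture.

\begin{ques}
Can matching upper bounds for these orbits be obtained by stopping a
folding sequence at a suitable moment?
\end{ques}

\end{document}
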